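\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{Coassociative graphs with constant Jordan angles}
\author{Claude}
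\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C38, 53A10, 49Q05}

\begin{abstract}
We prove that every coassociative graph in $\R^7$ with constant Jordan angles
is part of an affine plane or of a translated Lawson--Osserman cone. The result
is local. Jost, Xin and Yang obtained it when at most two of the normal angles
are distinct. On the branch of the coassociative equation containing the cone,
we reach the same conclusion as soon as the slope $v$ has a local maximum not
exceeding $9$. This yields a Bernstein theorem and a sharp regularity theorem
on that branch.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lawson--Osserman cone \cite{LO} is a nonflat Lipschitz minimal graph over
$\R^4$. It is coassociative \cite{HL}, and its normal spaces make constant
Jordan angles (CJA) with the vertical $3$-plane. Jost, Xin and Yang \cite{JXY}
showed that these two properties single it out among nonflat graphs, provided
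that two of the three angles coincide. The angles of coassociative planes form
a two-parameter family, so this proviso leaves out an open dense set of
possibilities. Here we remove it. We also show that, on one of the two branches
of the coassociative equation, the cone can be recognized from its slope alone.

We fix the notation before stating the results.

\subsection{Jordan angles of coassociative graphs}

Write $\R^7=\im\OO=\im\HH\oplus\HH e$, and identify $\HH e$ with $\HH=\R^4$
and $\im\HH$ with $\R^3$. A $4$-dimensional submanifold is \emph{coassociative}
if each normal space is the imaginary part of a quaternion subalgebra of $\OO$.
Such a submanifold is minimal, hence real analytic.

Let $M$ be a coassociative graph of a map $f:D\to\R^3$, where $D\subset\R^4$
is a domain, that is, a connected open set. The Jordan angles
$0\le\theta_1\le\theta_2\le\theta_3<\pi/2$ between a normal space and $\im\HH$
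are the arctangents of the singular values of $df$. The graph has \emph{CJA} if
they are constant. Its \emph{slope} is
\[
v=\sqrt{\det(I+df^{T}df)}=\sec\theta_1\sec\theta_2\sec\theta_3 .
\]
Latin indices run from $1$ to $4$ and Greek indices from $1$ to $3$. The triple
$(\al,\be,\ga)$ is always a cyclic permutation of $(1,2,3)$.

The following facts are taken from \cite[Propositions 3.1--3.3]{JXY}. At each
point,
\[
\theta_3=\theta_1+\theta_2\qquad\text{or}\qquad\theta_1+\theta_2+\theta_3=\pi .
\]
Accordingly we call the tangent plane of the \emph{first} or the \emph{second
kind}. The kind is constant on a smooth graph. Put
$(\vt_1,\vt_2,\vt_3)=(\theta_1,\theta_2,-\theta_1-\theta_2)$. There are an
orthonormal basis $a_1,a_2,a_3=a_1a_2$ of $\im\HH$ and a unit vector
$e_4\in\HH e$ such that, with
\begin{equation}\label{frame}
e_\al=\sin\vt_\al\,a_\al-\cos\vt_\al\,a_\al e_4,\qquad
\nu_\al=\cos\vt_\al\,a_\al+\sin\vt_\al\,a_\al e_4,
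\end{equation}
the $e_i$ span the tangent space and the $\nu_\al$ span the normal space. We
call such a frame \emph{adapted}. Let $\om_i$ be dual to $e_i$, let $B$ be the
second fundamental form, and put $h_{\al,ij}=\lan B(e_i,e_j),\nu_\al\ran$ and
$\si_{\al i}=\sum_jh_{\al,ij}\om_j$. Then
\begin{equation}\label{coass}
\si_{11}+\si_{22}+\si_{33}=0,\qquad \si_{\al4}=\si_{\ga\be}-\si_{\be\ga}.
\end{equation}

We set $\la_\al=\tan\vt_\al$ and $\mu_\al=\la_\be\la_\ga$. Since
$\sum\vt_\al=0$,
\begin{equation}\label{lam}
\la_\be+\la_\ga=\la_\al(\mu_\al-1),
\end{equation}
and in particular $\mu_\al\ne1$. For a plane of the second kind all $\la_\al$
are positive and $v\ge8$, with equality only if all three angles are $\pi/3$.

\subsection{The Lawson--Osserman cone and the Bernstein problem}

In codimension one, an entire minimal graph of bounded slope is affine, by
Moser \cite{M}. The same holds in dimension three and any codimension, by
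Barbosa \cite{Ba} and Fischer-Colbrie \cite{FC}. In dimension four one meets
the Lawson--Osserman cones, the mutually congruent graphs of
\[
\eta_u(x)=\frac{\sqrt5}{2|x|}\,\bar xux,\qquad u\in\im\HH,\quad |u|=1 .
\]
They are of the second kind, with
$(\la_1,\la_2,\la_3)=(\sqrt5/2,\sqrt5,\sqrt5)$ and $v\equiv9$. Lawson and
Osserman asked for the best slope bound under which a Bernstein theorem holds.
For general minimal graphs $v\le3$ is sufficient \cite{JXY2}. The gap between
$3$ and $9$ motivated the following result.

\begin{thmA}[{\cite[Theorem 1.2 and Corollary 3.1]{JXY}}]
Suppose that the graph of a smooth map $f:D\to\R^3$ is coassociative and has
CJA, and that two of $\theta_1,\theta_2,\theta_3$ coincide. Then $f$ is affine
or $f(x)=\eta_u(x-x_0)+y_0$.
\end{thmA}

The cone is also rigid under small perturbations: see Lotay \cite{L} for
coassociative cones and Ding and Zhang \cite{DZ} for minimal cones. The
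Bernstein problem for coassociative graphs was taken up by Lien and Tsai
\cite{LT}. They proved that a smooth entire coassociative graph is affine if it
is of the first kind with $\sup v<1+2\sqrt2$, or of the second kind with all
$\mu_\al\le4$.

\subsection{Main results}

Section \ref{s2} concerns three distinct constant angles. The constraint on $B$
that drives the proof of Theorem A is vacuous for simple angles. We use instead
two quadratic equations satisfied by $B$. Their derivatives give a pointwise
bound $|\nabla B|\le C|B|^2$, and show that every germ extends over a distance
comparable to $1/|B|$.

In Section \ref{s3}, a dimension count and Fried's theorem on closed similarity
manifolds \cite{F} show that a nonflat germ would give rise to a nonflat entire
Lipschitz graph with the same angles. Its tangent cone at infinity cannot
exist. This completes the classification.

\begin{thm}\label{main}
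Let $D\subset\HH$ be a domain and $f:D\to\im\HH$ a smooth map whose graph is
coassociative and has CJA. Then either $f$ is affine, or
$f(x)=\eta_u(x-x_0)+y_0$ for some $x_0\in\HH$, $y_0\in\im\HH$ and some unit
$u\in\im\HH$.
\end{thm}

Thus $9$ is the only slope of a nonflat coassociative graph with CJA. This
settles, for coassociative graphs, the question in \cite[\S1.3]{JXY} whether the
slopes of nonflat minimal CJA graphs are discrete. The graph hypothesis is
needed: the product of any holomorphic curve in $\HH e$ with a suitable
$2$-plane in $\im\HH$ is coassociative, with angles $(0,\pi/2,\pi/2)$.

In Section \ref{s4} the angles are allowed to vary.

\begin{thm}\label{pinch}
Suppose that the graph of a smooth map $f:D\to\im\HH$ is coassociative of the
second kind, and that $v$ has a local maximum with value at most $9$. Then the
conclusion of Theorem \ref{main} holds.
\end{thm}

\begin{thm}\label{bern}
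Let $f:D\to\im\HH$ be Lipschitz. Suppose that almost every tangent plane of its
graph is coassociative of the second kind and has $v\le9$.

\textup{(i)} Every tangent cone at a singular point is a Lawson--Osserman cone.
In particular, $f$ is analytic if $\operatorname{ess\,sup}v<9$.

\textup{(ii)} If $D=\HH$, then $f$ is affine or $f(x)=\eta_u(x-x_0)+y_0$. In
particular, a smooth entire $f$ is affine.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The cone shows that the constant $9$ in the regularity statement is sharp.
\item For the second kind, $\sum1/\mu_\al=1$ and $v=\sum\mu_\al-1$. By convexity
in the variables $1/\mu_\al$, the condition $\mu_\al\le4$ of \cite{LT} implies
$v\le9$. The region $v\le9$ is strictly larger, and reaches the value
$\mu=(5,5/2,5/2)$ of the cone.
\item Theorem \ref{main} covers both kinds. We do not know whether Theorem
\ref{bern} holds for the first kind.
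\end{itemize}

\section{On the second fundamental form for three distinct angles}\label{s2}

Fix angles $\theta_1<\theta_2<\theta_3<\pi/2$ of either kind. Then $\theta_1>0$,
and all the numbers $\la_\al$ and $\sin(\vt_\al\pm\vt_\be)$ are nonzero. Each
vector of an adapted frame spans an angle space. So a point has finitely many
adapted frames, and each extends analytically to nearby points.

In Sections \ref{s2} and \ref{s3}, a \emph{solution} is a connected immersed
coassociative submanifold with these constant angles, together with an adapted
frame field. Unless stated otherwise, constants and coefficients of polynomials
depend only on the angles.

\subsection{Connection forms and the Codazzi equations}

Let $\om_{ij}=\lan de_i,e_j\ran$ and $\om^\perp_{\al\de}=\lan d\nu_\al,\nu_\de\ran$.
The vector $a_\al=\cos\vt_\al\,\nu_\al+\sin\vt_\al\,e_\al$ stays in $\im\HH$.
Hence $da_\al$ is orthogonal to $e_4$ and to each
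$\cos\vt_\de\,e_\de-\sin\vt_\de\,\nu_\de$. Expanding these conditions gives, as
in \cite[\S\S2.1--2.2]{JXY},
\begin{equation}\label{conn}
\begin{gathered}
\si_{\al\al}=0,\qquad \om_{\al4}=\si_{\al4}/\la_\al,\\
\om_{\al\de}\pm\om^\perp_{\al\de}
=\cot(\vt_\al\mp\vt_\de)(\si_{\al\de}\pm\si_{\de\al})\qquad(\de\ne\al).
\end{gathered}
\end{equation}
By \eqref{coass} and $\si_{\al\al}=0$, the form $B$ is determined by the seven
functions
\[
c=h_{1,23}=h_{2,31}=h_{3,12},\qquad s_\al=h_{\ga,\al\al},\qquad
t_\al=h_{\be,\al\al}.
\]
Explicitly,
\begin{equation}\label{sig}
\begin{gathered}
\si_{\be\ga}=c\,\om_\al+s_\ga\om_\ga+t_\ga\om_4,\qquad
\si_{\ga\be}=c\,\om_\al+t_\be\om_\be-s_\be\om_4,\\
\si_{\al4}=t_\be\om_\be-s_\ga\om_\ga-(s_\be+t_\ga)\om_4 .
\end{gathered}
\end{equation}
With $\ii=\sqrt{-1}$, and with $e_i$ acting on functions by differentiation, put
\[
z_\al=s_\al+\ii t_\al,\qquad h=(c,z_1,z_2,z_3)\in\R^7,\qquad
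z_\al'=s_\al'+\ii t_\al'=e_\al z_\al .
\]
The connection coefficients and the components of $[e_i,e_j]$ are linear in $h$.

\begin{lem}\label{first}
Modulo quadratic forms in $h$,
\begin{equation}\label{table}
e_ic\equiv0,\qquad e_\be z_\al\equiv e_\ga z_\al\equiv0,\qquad
e_4z_\al\equiv-\ii z_\al' .
\end{equation}
Moreover, there are linear forms $\ell_\al$ such that
\begin{equation}\label{dc}
e_\al c=\frac{t_\be s_\ga}{\la_\al}+\frac{s_\al s_\ga}{\la_\be}
+\frac{t_\al t_\be}{\la_\ga}+c\,\ell_\al(h).
\end{equation}
\end{lem}

\begin{proof}
The components $h_{\al,ijk}$ of $\nabla B$ are symmetric in $i,j,k$, and
\begin{equation}\label{cod}
\begin{split}
e_kh_{\al,ij}=h_{\al,ijk}
&+\sum_l\big(h_{\al,lj}\,\om_{il}(e_k)+h_{\al,il}\,\om_{jl}(e_k)\big)\\
&+\sum_\de h_{\de,ij}\,\om^\perp_{\al\de}(e_k).
\end{split}
\end{equation}
Thus $e_kh_{\al,ij}\equiv e_jh_{\al,ik}$. This gives successively
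\begin{gather*}
e_\al c\equiv e_\ga h_{\al,\be\al}=0,\qquad
e_\be s_\al\equiv e_\ga t_\al\equiv e_\al c\equiv0,\qquad
e_4c\equiv e_\ga t_\be\equiv0,\\
e_\ga s_\al\equiv e_\al h_{\ga,\al\ga}=0,\qquad
e_\be t_\al\equiv e_\al h_{\be,\al\be}=0,\\
e_4s_\al\equiv e_\al h_{\ga,\al4}=t_\al',\qquad
e_4t_\al\equiv e_\al h_{\be,\al4}=-s_\al' .
\end{gather*}
For \eqref{dc}, apply \eqref{cod} to $e_1c=e_1h_{1,23}-e_3h_{1,21}$. Since
$\om_{\al\be}(e_\ga)=c\cot(\vt_\al-\vt_\be)$, the terms not divisible by $c$ are
\[
-h_{1,24}\,\om_{14}(e_3)+h_{1,43}\,\om_{24}(e_1)+h_{1,24}\,\om_{34}(e_1)
=\frac{t_2s_3}{\la_1}+\frac{s_1s_3}{\la_2}+\frac{t_1t_2}{\la_3}.
\]
The other two cases follow by cyclic permutation.
\end{proof}

\subsection{Quadratic constraints}

Define linear forms in $m=(m_1,m_2,m_3)\in\R^3$ by
\begin{gather*}
L_\al=(m_\be-m_\ga)\cot(\vt_\be-\vt_\ga),\qquad
K_\al=(2m_\al-m_\be-m_\ga)/\la_\al,\\
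N_\al=L_\al+K_\al,\qquad A_\al=\tfrac12(N_\be+N_\ga),\qquad D_\al=L_\al-K_\al .
\end{gather*}
They all vanish at $m=(1,1,1)$.

\begin{lem}\label{quad}
On every solution, and for every $m$,
\begin{equation}\label{Qm}
Q_m(h):=\sum_\al\big[A_\al(c^2+|z_\al|^2)+D_\al(c^2-s_\be t_\ga)\big]=0 .
\end{equation}
For $m=(\la_1,\la_2,\la_3)$ we have $A_\al=4$ and $D_\al=2(\mu_\al-1)\ne0$. The
linear forms $A_1,A_2,A_3$ are pairwise linearly independent.
\end{lem}

\begin{proof}
Apply \eqref{cod} to $\sum_ke_kh_{\al,\al k}=0$. Minimality gives
$\sum_kh_{\al,\al kk}=0$, so
\[
\lan\si_{\al4},\om_{\al4}\ran+\sum_{\de\ne\al}
\big(\lan\si_{\al\de},\om_{\al\de}\ran+\lan\si_{\de\al},\om^\perp_{\al\de}\ran\big)=0 .
\]
Multiply by $m_\al$ and sum. By \eqref{conn}, \eqref{coass} and
$\cot(\vt_\be+\vt_\ga)=-1/\la_\al$, the result is
\[
\tfrac12\sum_\al\big(L_\al|\si_{\be\ga}+\si_{\ga\be}|^2+K_\al|\si_{\al4}|^2\big)=0 .
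\]
Substituting \eqref{sig} gives \eqref{Qm}. For $m=\la$, we have
$L_\al=1+\mu_\al$ and, by \eqref{lam}, $K_\al=3-\mu_\al$. For $m=(1,0,0)$,
\[
N_2=\frac{\sin2\vt_1}{\sin^2\vt_1-\sin^2\vt_3}\ne
\frac{\sin2\vt_1}{\sin^2\vt_1-\sin^2\vt_2}=N_3,
\]
so $A_2\ne A_3$. As $A_2(\la)=A_3(\la)=4$, these two forms are independent. The
other pairs are treated in the same way.
\end{proof}

Write $Q=Q_\la$, and let $V\subset\R^7$ be the common zero set of the $Q_m$. The
\emph{nullity} of $h$ is the dimension of $\{Y:B(Y,\cdot)=0\}$. Let $V_0$ be the
set of $h\in V\setminus\{0\}$ with positive nullity.

\begin{lem}\label{dim}
We have $\dim V\le5$ and $\dim V_0\le2$. Every $h\in V_0$ has nullity one.
\end{lem}

\begin{proof}
On the subspace $c=z_1=0$ we have $Q=4|z_2|^2+4|z_3|^2-D_1s_2t_3$. This form has
rank at least $3$, so it is irreducible. The restriction of $Q_{(1,0,0)}$ is not
a multiple of it. Hence $V$ meets this subspace in dimension at most $2$. The
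same two facts hold on $\R^7$ and give $\dim V\le5$.

Let $h\in V_0$, and let $Y=\sum Y_ie_i$ be a unit null vector. By \eqref{sig},
\begin{equation}\label{null}
c(Y_\be+\ii Y_\ga)+z_\al(Y_\al-\ii Y_4)=0 .
\end{equation}
If $c=0$, then $Q=0$ forces at least two of the $z_\al$ to be nonzero. By
\eqref{null}, the remaining $z_\al$ vanishes and $Y=\pm e_\al$. This case is
covered by the first paragraph.

Let $c\ne0$ and $r_\al=Y_\al^2+Y_4^2$. Then \eqref{null} shows that $r_\al>0$,
that $Y$ determines $h/c$, and that
\[
c^2+|z_\al|^2=\frac{c^2}{r_\al},\qquad
c^2-s_\be t_\ga=\frac{c^2Y_4^2}{r_\be r_\ga}.
\]
Since $\sum r_\al=1+2Y_4^2$, each $Y_i^2$ is determined by $h$. So the nullity is
one. If $Y_4=0$ then $Q>0$, which is impossible. Hence the numbers
$w_\al=Y_4^2/r_\al$ are positive, and they determine each $Y_i$ up to sign. They
satisfy
\[
\sum_\al\big(A_\al w_\al+D_\al w_\be w_\ga\big)=0\qquad\text{for all }m .
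\]
For $m=\la$ this polynomial is irreducible, because its quadratic part is
nondegenerate. The polynomial for $m=(1,0,0)$ is not a multiple of it. So $w$
lies in a set of dimension at most $1$, and $h$ in a set of dimension at most $2$.
\end{proof}

\subsection{A pointwise estimate for $\nabla B$}

We write $\approx$ for equality modulo fixed linear combinations of monomials of
the types $h^2z'$ and $h^4$, in the real components of $h$ and
$z'=(z_1',z_2',z_3')$.

\begin{pro}\label{est}
On every solution,
\begin{equation}\label{rel1}
s_\be't_\ga'\approx0,
\end{equation}
and $|z'|+|dh|\le C|h|^2$. In particular, $h$ has no zeros on a nonflat solution.
\end{pro}

\begin{proof}
By \eqref{table} and commutation of derivatives, the components of
$e_\be e_\ga h$ and of $\sum_ie_ie_ih$ are combinations of monomials $hz'$ and
$h^3$. Therefore, with $D_\al=2(\mu_\al-1)$,
\[
0=e_\be e_\ga Q(h)\approx-D_\al s_\be't_\ga',
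\]
which is \eqref{rel1}, and
\begin{equation}\label{rel2}
0=\sum_ie_ie_iQ(h)\approx16|z'|^2+2\sum_\al D_\al t_\be's_\ga' .
\end{equation}
Now apply $e_\be e_\ga$ to \eqref{dc}. Every term on the right except the first
has a factor $c$, $s_\al$ or $t_\al$, whose derivatives along $e_\be$ and $e_\ga$
are quadratic in $h$. So $e_\be e_\ga e_\al c\approx t_\be's_\ga'/\la_\al$. Since
$dc$ is quadratic in $h$, third derivatives of $c$ commute up to $\approx$. Hence
\begin{equation}\label{rel3}
\frac{t_2's_3'}{\la_1}\approx\frac{t_3's_1'}{\la_2}\approx\frac{t_1's_2'}{\la_3}.
\end{equation}
Put $E=|h|^2|z'|+|h|^4$. By \eqref{rel1},
\[
\prod_\al|t_\be's_\ga'|=\prod_\al|s_\be't_\ga'|\le CE^3 .
\]
So one factor on the left is at most $CE$, and by \eqref{rel3} all three are.
Then \eqref{rel2} gives $|z'|^2\le CE$, that is, $|z'|\le C|h|^2$. The bound for
$dh$ follows from \eqref{table}, and the last assertion from Gronwall's
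inequality.
\end{proof}

\subsection{Continuation of solutions}

To continue a solution we need a closed differential system for $(h,z')$. Put
$\kappa_\al=\lan[e_\be,e_\ga],e_\al\ran-\ii\lan[e_\be,e_\ga],e_4\ran$. By
\eqref{conn} and \eqref{sig},
\begin{equation}\label{kappa}
\kappa_\al=\big(\cot(\vt_\ga-\vt_\al)+\cot(\vt_\al-\vt_\be)\big)c
+\ii\Big(\frac{s_\be}{\la_\ga}+\frac{t_\ga}{\la_\be}\Big),
\end{equation}
and the coefficient of $c$ is nonzero. Call the index $\al$ \emph{exceptional} at
$h$ if $\kappa_\al=0$ and $\partial_{s_\al}Q_m=\partial_{t_\al}Q_m=0$ for all $m$.

\begin{lem}\label{exc}
At any $h\in V\setminus\{0\}$ at most one index is exceptional. If $\al$ is
exceptional, then the expressions \eqref{dc} for $e_\be c$ and $e_\ga c$ do not
both vanish.
\end{lem}

\begin{proof}
Let the index $1$ be exceptional. Then $c=0$, and
\begin{equation}\label{ex1}
2A_1t_1=D_2s_3,\qquad 2A_1s_1=D_3t_2\qquad\text{for all }m .
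\end{equation}
We have $Q=P_1+P_2+P_3$, where
$P_\al=4s_\be^2+4t_\ga^2-2(\mu_\al-1)s_\be t_\ga$. If $\kappa_\al=0$, then
$(s_\be,t_\ga)=\tau(\la_\ga,-\la_\be)$ for some $\tau$, and
\begin{equation}\label{pos}
P_\al=(4\la_\be^2+4\la_\ga^2+2\mu_\al^2-2\mu_\al)\tau^2>0\quad\text{unless }\tau=0 .
\end{equation}

Suppose that the index $2$ is also exceptional. Then $2A_2t_2=D_3s_1$, so
$A_1s_1^2=A_2t_2^2$ for all $m$. Lemma \ref{quad} gives $s_1=t_2=0$. Now $Q=0$ and
\eqref{pos} give $h=0$. By cyclic symmetry this proves the first assertion.

Next, $(s_3,t_2)\ne(0,0)$. Otherwise \eqref{ex1} gives $z_1=0$, so that $Q=P_1$
and $h=0$. Since $\kappa_1=0$, formula \eqref{dc} reads
\[
e_2c=t_2t_3/\la_1,\qquad e_3c=s_2s_3/\la_1 ,
\]
and $s_2,t_3$ are both zero or both nonzero. It remains to exclude $s_2=t_3=0$.

In that case \eqref{ex1} gives
\begin{equation}\label{ex2}
0=Q_m=A_3s_3^2+A_2t_2^2-A_1|z_1|^2 .
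\end{equation}
Choose $m\ne0$ with $\sum m_\al=0$ and $A_1=0$. Then $A_2A_3\ne0$ by Lemma
\ref{quad}. So $s_3t_2\ne0$, and \eqref{ex1} gives $D_2=D_3=0$. Hence
$K_2=L_2=-K_3=-L_3$. Since $K_\al=3m_\al/\la_\al$, we may scale $m$ so that
\[
m=(\la_3-\la_2,\la_2,-\la_3),\qquad L_2=3,\qquad L_3=-3 .
\]
The last two equations are
\[
(\la_2-2\la_3)(1+\mu_2)=3(\la_3-\la_1),\qquad
(\la_3-2\la_2)(1+\mu_3)=3(\la_2-\la_1).
\]
Multiply them by $\la_1$, and use $\la_1^2=\mu_2\mu_3-\mu_2-\mu_3$, which follows
from \eqref{lam}. We obtain
\[
2\mu_2\mu_3=\mu_2^2+4\mu_2+\mu_3=\mu_3^2+4\mu_3+\mu_2 .
\]
As $d:=\mu_2-\mu_3\ne0$, it follows that
\[
\mu_2+\mu_3=-3,\quad \mu_2\mu_3=-1,\quad d^2=13,\quad \la_1^2=2,\quad \mu_1=-\tfrac12 .
\]
Then $N_1=\frac3{2d}+\frac{3d}2=\frac{21}d$, $A_3=\frac12N_1+3$ and
$A_2=\frac12N_1-3$. Also $4t_1=(\mu_2-1)s_3$ and $4s_1=(\mu_3-1)t_2$ by
\eqref{ex1}. Equation \eqref{ex2}, for this $m$ and for $\la$, becomes
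\[
21(s_3^2+t_2^2)+6d(s_3^2-t_2^2)=0,\qquad 13(s_3^2+t_2^2)+5d(s_3^2-t_2^2)=0 .
\]
Hence $s_3=t_2=0$, a contradiction.
\end{proof}

\begin{lem}\label{closed}
There are analytic maps $F_1,\dots,F_4$, defined on a neighborhood of
$(V\setminus\{0\})\times\CC^3$ in $\R^7\times\CC^3$, such that
$e_i(h,z')=F_i(h,z')$ on every nonflat solution.
\end{lem}

\begin{proof}
Put $z_\al''=e_\al z_\al'$. Let $\mathcal R$ be the ring of complex polynomials in
the real components of $(h,z')$. Commuting derivatives in \eqref{table} shows
that, for $\de\ne\al$, the functions $e_\de z_\al'$ and $e_4z_\al'+\ii z_\al''$ are
polynomials in $(h,z_\al')$, and $e_\de z_\al''$ is a polynomial in
$(h,z_\al',z_\al'')$. So it suffices to express $z''$ through $(h,z')$.

The equations $e_\al e_\al Q_m(h)=e_4e_\al Q_m(h)=0$ give
\begin{equation}\label{m1}
(\partial_{s_\al}Q_m-\ii\,\partial_{t_\al}Q_m)\,z_\al''\in\mathcal R .
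\end{equation}
By \eqref{table}, $e_\be e_\ga z_\al-e_\ga e_\be z_\al$ is a polynomial in
$(h,z_\be',z_\ga')$, while $[e_\be,e_\ga]z_\al-\kappa_\al z_\al'$ is cubic in $h$.
Thus $\kappa_\al z_\al'$ is a polynomial in $(h,z_\be',z_\ga')$. Applying $e_\al$,
we get
\begin{equation}\label{m2}
\kappa_\al z_\al''\in\mathcal R .
\end{equation}
Applying $e_\al e_\de$ with $\de\ne\al$ instead, we get
\begin{equation}\label{m3}
(e_\de\kappa_\al)\,z_\al''+\Theta\in\mathcal R ,
\end{equation}
where each term of $\Theta$ has as a factor $\kappa_\al$ or a component of
$z_\be''$ or $z_\ga''$. If $h,z',z''$ are given the weights $1,2,3$, this identity
has weight $5$. So it is linear in $z''$.

Let $m$ run through a basis. Then \eqref{m1}--\eqref{m3} form a finite real linear
system $\Lambda(h,z')z''=b(h,z')$ with polynomial entries. Let
$h\in V\setminus\{0\}$ and $\Lambda\zeta=0$. By \eqref{m1} and \eqref{m2},
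$\zeta_\al=0$ unless $\al$ is exceptional. If $\al$ is exceptional, Lemma
\ref{exc} gives $\zeta_\be=\zeta_\ga=0$. Together with \eqref{kappa}, it also gives
$\operatorname{Re}e_\de\kappa_\al\ne0$ for some $\de\ne\al$. Then $\zeta_\al=0$ by
\eqref{m3}. So $\Lambda$ is injective, and $z''=(\Lambda^T\Lambda)^{-1}\Lambda^Tb$.
\end{proof}

The group $SO(4)=(Sp_1\times Sp_1)/\{\pm1\}$ acts on $\OO$ by the automorphisms
\begin{equation}\label{act}
y+xe\longmapsto q_1y\bar q_1+(q_2x\bar q_1)e .
\end{equation}
It is simply transitive on the frames \eqref{frame}; we fix one of them as the
standard frame. Let $G$ be the group generated by $SO(4)$, the translations and
the positive dilations of $\R^7$. It carries solutions to solutions. On a nonflat
solution define the $G$-invariant map
\[
J=\big(h/|h|,\ z'/|h|^2\big).
\]
Let $\mathcal J$ be the set of all its values, on all nonflat solutions.

\begin{pro}\label{ext}
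The set $\mathcal J$ is compact, and there is $\varepsilon_0>0$ with the following
properties.

\textup{(i)} For each $j\in\mathcal J$ there is exactly one germ of a solution at
$0\in\R^7$ having the standard frame and $(h,z')=j$ at $0$.

\textup{(ii)} This germ extends to a solution $M_j$ which is a graph over
$\{|x|<\varepsilon_0\}$. The graphing map, the frame and $(h,z')$ are restrictions
of analytic functions of $(x,j)$.
\end{pro}

\begin{proof}
Regard the height $f$, the frame and $(h,z')$ as one function $\Xi$ of
$x\in\R^4$. By \eqref{conn}, \eqref{sig} and Lemma \ref{closed}, each
$\partial\Xi/\partial x^i$ is a fixed analytic function of $\Xi$. Integrate this
system along the rays from $0$. This proves uniqueness, and defines $\Xi$ on a
maximal star-shaped open set, analytically in $x$ and in the initial value. For
$j\in\mathcal J$, the function $\Xi$ describes a solution near $0$. By the identity
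theorem it does so on the whole star-shaped set.

Proposition \ref{est} gives $\varepsilon_0$ such that $\frac12\le|h|\le2$ and
$|z'|\le C$ on the part of this set where $|x|<2\varepsilon_0$. There $\Xi$ stays in
a fixed compact subset of the domain of the system, so every ray extends to that
length. By continuous dependence on initial values, a limit of points of
$\mathcal J$ again defines a solution. Thus $\mathcal J$ is closed, and it is
bounded.
\end{proof}

\section{Coassociative graphs with CJA}\label{s3}

We keep the angles fixed as in Section \ref{s2}, and show that every solution is
flat.

\subsection{Infinitesimal symmetries}

The Lie algebra of $G$ consists of the vector fields $\xi(X)=aX+SX+X_0$ with
$a\in\R$, $S\in\so(4)$ and $X_0\in\R^7$. Each projects to an affine vector field
$\bar\xi$ on $\R^4$. For a nonflat solution $M$, let $\fg(M)$ be the subalgebra of
those $\xi$ that are tangent to $M$. By analyticity, tangency on an open subset
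is enough. If $\xi\in\fg(M)$ has $S=0$, then differentiation along $M$ gives
$B(\xi,\cdot)=0$.

\begin{lem}\label{sym}
Let $M$ be a nonflat solution and $p\in M$. Then
$\dim\fg(M)\ge\dim\ker dJ_p$. If $0\ne\xi\in\fg(M)$, then $\bar\xi$ does not vanish
at the projection of $p$.
\end{lem}

\begin{proof}
For $q\in M$, let $g_q\in G$ be the element with ratio $1/|h(q)|$ that takes the
origin and the standard frame to $q$ and its frame. By Proposition \ref{ext},
$g_qM_{J(q)}$ and $M$ have the same germ at $q$. Differentiate along a curve $q(t)$
with $q(0)=p$ and $\dot q(0)=Y\in\ker dJ_p$. The family $M_{J(q(t))}$ is stationary
to first order. So $\xi=\frac d{dt}\big|_{t=0}g_{q(t)}g_p^{-1}$ is tangent to $M$,
and $\xi(p)=Y$. This proves the inequality.

Suppose that $\xi\in\fg(M)$ and that $\bar\xi$ vanishes at the projection of $p$.
Then $\xi(p)=0$, because $M$ is locally a graph. The flow of $\xi$ fixes $p$. By
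continuity it fixes the adapted frame at $p$, and its ratio is $1$ since
$h(p)\ne0$. So the flow is trivial.
\end{proof}

\begin{lem}\label{count}
For a nonflat solution $M$, the set $J(M)$ lies in a real algebraic set of
dimension at most $4$. If the nullity is positive everywhere on $M$, then
$\dim\fg(M)\ge3$.
\end{lem}

\begin{proof}
Regard $(h,z')$ as a function on the family $M\times\R^+$ of dilates of $M$; its
value at $(p,\tau)$ is $(\tau h(p),\tau^2z'(p))$. Its real components generate
fields $k=\R(h)\subset k(z')$ of quotients of analytic functions. Let $\mathcal I$
be the ideal of real polynomials on $\R^7$ that vanish on the image of $h$. We
claim that $k(z')$ is algebraic over $k$.

If not, the polynomial relations of $z'$ over $k$ define a variety of positive
dimension in $\bar k^6$. It has a point at infinity. That is, some nonzero
$\zeta=(\hat s_\al,\hat t_\al)\in\bar k^6$ annihilates the top degree part of every
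relation. By \eqref{rel1}, $\hat s_\be\hat t_\ga=0$, so $\zeta$ has at most three
nonzero entries. For $P\in\mathcal I$, the relations $e_iP(h)=0$ and \eqref{table}
give
\begin{equation}\label{inf}
P_{s_\al}\hat s_\al+P_{t_\al}\hat t_\al=0\quad\text{for each }\al,\qquad
\sum_\al\big(P_{s_\al}\hat t_\al-P_{t_\al}\hat s_\al\big)=0 ,
\end{equation}
where subscripts on $P$ denote partial derivatives. This linear system is defined
over $k$. So it has a nonzero solution in $k^6$ with at most three nonzero
entries, which we again call $\zeta$.

If some pair $(\hat s_\al,\hat t_\al)$ has exactly one nonzero entry, the
corresponding derivative of every $P\in\mathcal I$ is zero in $k$. Otherwise
exactly one pair is nonzero. Since $k$ consists of real functions,
$\hat s_\al^2+\hat t_\al^2\ne0$ for this pair, and \eqref{inf} gives
$P_{s_\al}=P_{t_\al}=0$ in $k$. In both cases $\mathcal I$ is stable under one of
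the operators $\partial_{s_\al}$, $\partial_{t_\al}$. Applying it twice to
$Q\in\mathcal I$ gives $8\in\mathcal I$. This contradiction proves the claim.

The real Zariski closures of the images of $(h,z')$ and of $h$ therefore have the
same dimension. By Lemma \ref{dim} it is at most $5$, and at most $2$ when the
nullity is positive. The first closure is invariant under
$(h,z')\mapsto(\tau h,\tau^2z')$. So its intersection with $\{|h|=1\}$, which
contains $J(M)$, has dimension at most $4$, respectively $1$. In the second case
$\operatorname{rank}dJ\le1$, and Lemma \ref{sym} applies.
\end{proof}

\subsection{Cylinders and cones}

\begin{lem}\label{cyl}
No nonflat solution is tangent to a nonzero constant vector field.
\end{lem}

\begin{proof}
Let $T\in\fg(M)$ be constant and nonzero. It is a null vector of $B$, so
$\dim\fg(M)\ge3$. By Lemma \ref{dim}, $T$ spans the null space at each point. Hence
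the constant fields in $\fg(M)$ form the ideal $\R T$. The linear parts of the
elements of $\fg(M)$ thus form a subalgebra $\mathfrak l\subset\R\oplus\so(3)$ of
dimension at least $2$, where $\so(3)$ is the stabilizer of $\bar T\ne0$.

If $\mathfrak l$ contains the identity, then some field $X+X_0$ is null along $M$.
It is then parallel to $T$ at every point of $M$, which is absurd. Otherwise
$\mathfrak l$ projects injectively to $\so(3)$, and therefore
$\mathfrak l=\so(3)$. A Levi subalgebra of $\fg(M)$ then acts on $\R^4$ as the
rotations about a line. Every point is a zero of one of its nonzero elements,
contrary to Lemma \ref{sym}.
\end{proof}

\begin{lem}\label{cone}
Let $f:\R^4\setminus\{0\}\to\R^3$ be smooth and positively homogeneous of degree
one. If its graph is a solution, then $f$ is linear.
\end{lem}

\begin{proof}
Suppose that the graph $M$ is nonflat. The radial field $X$ lies in $\fg(M)$ and
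is null, so $\dim\fg(M)\ge3$. Taking the bracket with $X$ and using Lemma
\ref{cyl}, we see that every element of $\fg(M)$ has $X_0=0$. So
$\fg(M)=\R X\oplus\mathfrak k$, with $\mathfrak k\subset\so(4)$ and
$\dim\mathfrak k\ge2$.

By Lemma \ref{sym}, nonzero elements of $\mathfrak k$ have no zeros on $S^3$. Hence
$\mathfrak k$ contains no Cartan subalgebra of $\so(4)$ and is not the stabilizer
of a vector. It must be one of the two simple ideals of $\so(4)$. By \eqref{act},
either $f(x)=|x|f(1)$ or $f(x)=\bar xf(1)x/|x|$. The first map has rank at most
one, and the second is a multiple of some $\eta_u$. In both cases two Jordan
angles coincide, a contradiction.
\end{proof}

The next lemma collects known facts, and does not involve constant angles.

\begin{lem}\label{gmt}
Let $f:D\to\R^3$ be Lipschitz. Suppose that almost all tangent planes of its graph
are coassociative and of one and the same kind. Then the graph is area minimizing.
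Every sequence of blow-ups at a point, and every sequence of blow-downs if
$D=\R^4$, subconverges to a Lipschitz map $f_\infty$ that is positively homogeneous
of degree one. On $\R^4\setminus\{0\}$, the map $f_\infty$ is analytic and the
convergence is locally smooth. If a blow-up is linear, the point is regular. If a
blow-down is linear, $f$ is affine.
\end{lem}

\begin{proof}
On a coassociative plane oriented as a graph, the calibration of \cite{HL} takes a
value $\pm1$ that depends only on the kind \cite[\S3]{LT}. So the graph is
calibrated. By compactness and the monotonicity formula, the limits are minimizing
cones and Lipschitz graphs of multiplicity one. A stationary Lipschitz graph over a
domain of $\R^4$ has only isolated singularities. This follows from \cite{Ba,FC} by
dimension reduction; see \cite{D}. Hence $f_\infty$ is analytic off the origin. The
remaining assertions follow from Allard's regularity theorem \cite{A} and the
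monotonicity formula.
\end{proof}

\subsection{The classification}

A \emph{similarity manifold} is a manifold with an atlas whose transition maps are
locally Euclidean similarities. Fried's theorem \cite{F} states that the developing
map of a closed connected similarity manifold of dimension $n\ge3$ is a
diffeomorphism of its universal cover onto $\R^n$ or onto the complement of a point.

\begin{pro}\label{entire}
If a nonflat solution exists, then there are a Lipschitz map $f:\R^4\to\R^3$ and a
set $Z\subset\R^4$, which is empty, a point or a $2$-plane, such that the graph of
$f$ over $\R^4\setminus Z$ is a nonflat solution.
\end{pro}

\begin{proof}
It suffices to construct $f$ on $\R^4\setminus Z$. Indeed $|df|$ is constant, so $f$
then has a Lipschitz extension. The adapted frame is needed here only locally.

\medskip
\textbf{Case I.} \emph{Some nonflat solution is tangent to a nonzero $\xi$ in the
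Lie algebra of $G$.}

We claim that $|\xi||h|\le C_\xi$ on all nonflat solutions tangent to $\xi$.
Otherwise choose points $p_n$ on such solutions with
$|\xi(p_n)||h(p_n)|\to\infty$ and $J(p_n)\to j\in\mathcal J$. The pullback $\xi_n$
of $\xi$ by $g_{p_n}$ is tangent to $M_{J(p_n)}$. Its linear part is bounded, and
$|\xi_n(0)|=|\xi(p_n)||h(p_n)|$. So a subsequence of $\xi_n/|\xi_n(0)|$ converges to
a constant unit field tangent to $M_j$. This contradicts Lemma \ref{cyl}.

By Proposition \ref{ext}, every such germ over a point $x$ extends over the ball of
radius $\varepsilon_0|\bar\xi(x)|/C_\xi$ about $x$. Hence it continues analytically
along every path in $\R^4\setminus Z$, where $Z=\{\bar\xi=0\}$. By Lemma \ref{sym},
the initial germ lies over a point outside $Z$. The kernel of $a+S$ on $\R^4$ has
even dimension, so $Z$ is empty, a point or a $2$-plane. In the first two cases
$\R^4\setminus Z$ is simply connected, and we are done.

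In the third case $\bar\xi$ generates the rotations about $Z$. After one period the
flow of $\xi$ is an element of $G$ acting trivially on $\R^4$, hence a translation
by some $y_0\in\R^3$. So continuation once around $Z$ changes $f$ into $f+y_0$. Such
loops can be arbitrarily short and $|df|$ is constant. Thus $y_0=0$, and $f$ is
single valued.

\medskip
\textbf{Case II.} \emph{$\fg(M)=0$ for every nonflat solution $M$.}

By Lemma \ref{sym}, $J$ is an immersion on every nonflat solution. For
$|x|<\varepsilon_0$, let $\Phi_x(j)$ be the value of $J$ at the point of $M_j$ over
$x$. It is continuous in $(x,j)$. The \emph{leaf} of $j$ is the set of points
obtained from $j$ by finitely many maps $\Phi_x$. Equivalently, it is the set of
values of $J$ on the analytic continuations of $M_j$. The leaves partition
$\mathcal J$, and the closure of a leaf is a union of leaves. By compactness and
Zorn's lemma there is a minimal nonempty closed union of leaves, $\mathcal L$. Each
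of its leaves is dense in it.

Take $j\in\mathcal L$. By Lemma \ref{count}, $J(M_j)$ lies in a real algebraic set
$\Sigma$ of dimension at most $4$. By analytic continuation and density,
$\mathcal L\subset\Sigma$. Outside an algebraic subset of dimension at most $3$, the
set $\Sigma$ is a $4$-manifold. Since $J$ is an immersion, the image of some
relatively compact ball of $M_j$ contains a nonempty open subset $\mathcal U$ of
$\Sigma$. Every leaf in $\mathcal L$ meets $\mathcal U$. So $\mathcal L$ is a single
leaf.

Give $\mathcal L$ the manifold structure with charts $x\mapsto\Phi_x(j')$, for
$j'\in\mathcal L$ and $x$ small. It is connected, and it is Hausdorff because it
injects continuously into $\mathcal J$. Two germs with the same value of $J$ differ
by a unique element of $G$, so the transition maps are similarities. The metric
$|h|^2|dx|^2$ is well defined on $\mathcal L$, and it is complete by Proposition
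\ref{ext}.

Each point of $\mathcal L$ has a neighborhood, in the topology induced from
$\mathcal J$, that is sent into $\mathcal U$ by one fixed composition of maps
$\Phi_x$. Finitely many of these neighborhoods cover $\mathcal L$. Each $\Phi_x$
moves points by a distance at most $2\varepsilon_0$, and $\mathcal U$ is bounded. So
the manifold $\mathcal L$ has finite diameter, and is therefore closed.

Over its universal cover the local solutions fit together to an immersed nonflat
solution, whose projection to $\R^4$ is the developing map. By Fried's theorem this
solution is a graph over $\R^4$ or over the complement of a point.
\end{proof}

\begin{thm}\label{three}
A coassociative graph with three distinct constant Jordan angles is an open subset
of an affine plane.
\end{thm}

\begin{proof}
Otherwise take $f$ from Proposition \ref{entire}, and let $f_\infty$ be a blow-down.
By Lemma \ref{gmt}, the graph of $f_\infty$ over $\R^4\setminus\{0\}$ is smooth and
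coassociative, with the same constant angles. It is simply connected, so it carries
an adapted frame field. By Lemma \ref{cone}, $f_\infty$ is linear. Then $f$ is
affine by Lemma \ref{gmt}, a contradiction.
\end{proof}

Theorem \ref{three} and Theorem A together give Theorem \ref{main}.

\section{Coassociative graphs of the second kind with $v\le9$}\label{s4}

\subsection{The Laplacian of $\log v$}

On a minimal graph one has the formulas (see Wang \cite{W})
\[
d\log v=\sum_\al\la_\al\si_{\al\al},\qquad
\Delta\log v=|B|^2+\sum_{\al,\de}\la_\al\la_\de\lan\si_{\al\de},\si_{\de\al}\ran .
\]
Like Lien and Tsai \cite{LT}, we combine them with the relations \eqref{coass}. This
gives $\Delta\log v=I$, where
\[
I=\sum_\al\Big[(1+\la_\al^2)|\si_{\al\al}|^2
+\frac{1+\mu_\al}2\,|\si_{\be\ga}+\si_{\ga\be}|^2
+\frac{3-\mu_\al}2\,|\si_{\al4}|^2\Big].
\]
The maximum principle requires the sign of $I$ only where $dv=0$. Under that
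condition we can go all the way to $v=9$.

\begin{lem}\label{alg}
Consider a plane of the second kind with $v\le9$. Let $h_{\al,ij}=h_{\al,ji}$ be any
numbers satisfying \eqref{coass} and $\sum\la_\al\si_{\al\al}=0$. Then $I\ge0$, and
$I=0$ implies $\si_{11}=\si_{22}=\si_{33}=0$.
\end{lem}

\begin{proof}
The ordering of the angles is not used. Put $r=\la_2/\la_1$, $s=\la_3/\la_1$,
$y=\mu_1-1=r+s$ and $g=1+\la_1^2$. Then $v=yg$ and $\la_1^2=(1+y)/(rs)$. So $v\le9$
implies $y<9$ and $rs\ge y(1+y)/(9-y)$, that is,
\begin{equation}\label{rs}
(r-s)^2\le\frac{y(y-1)(4-y)}{9-y}.
\end{equation}
Thus $1\le y\le4$. By symmetry, and since $v\ge8$,
\begin{equation}\label{range}
2\le\mu_\al\le5,\qquad \la_\al^2\ge1\qquad\text{for all }\al .
\end{equation}

Split the $36$ squares in $I$ into four groups, $I=I_1+I_2+I_3+I_4$. The group $I_4$
contains $\si_{\al\al}(e_4)$, $(\si_{\be\ga}+\si_{\ga\be})(e_\al)$ and
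$\si_{\al4}(e_\al)=\si_{\al\al}(e_4)$, for all $\al$. By \eqref{range},
$I_4\ge\sum_\al\si_{\al\al}(e_4)^2$.

Put $d_\al=\si_{\al\al}(e_1)$, $U=h_{1,22}-d_2$ and $T=h_{1,33}-d_3$. The group $I_1$
contains $d_1,d_2,d_3$ and
\begin{align*}
(\si_{12}+\si_{21})(e_2)&=U+2d_2,&\si_{34}(e_2)&=-U,\\
(\si_{31}+\si_{13})(e_3)&=T+2d_3,&\si_{24}(e_3)&=T,\\
(\si_{23}+\si_{32})(e_4)&=T-U,&\si_{14}(e_4)&=-U-T .
\end{align*}
The groups $I_2$ and $I_3$ arise by cyclic permutation. Since $\sum d_\al=0$, it
suffices to prove $I_1\ge\frac25(d_2^2+d_3^2)$.

The conditions $\sum d_\al=\sum\la_\al d_\al=0$ give
\begin{equation}\label{dd}
(1+\mu_3)d_2+(1+\mu_2)d_3=-gd_1,\qquad (y-2)d_1=(r-s)(d_2-d_3).
\end{equation}
Write $U=W+Y$ and $T=W-Y$. Then
\begin{align*}
I_1={}&(8-2y)W^2-2gWd_1+gd_1^2\\
&+(8+2y)Y^2+2Y\big[(1+\mu_3)d_2-(1+\mu_2)d_3\big]\\
&+(3+\la_2^2+2\mu_3)d_2^2+(3+\la_3^2+2\mu_2)d_3^2 .
\end{align*}
By \eqref{range}, the second line is at least
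$-\frac65[(1+\mu_3)d_2^2+(1+\mu_2)d_3^2]$. So the last two lines add up to at least
$\frac{22}5(d_2^2+d_3^2)$. As $4(d_2^2+d_3^2)=2d_1^2+2(d_2-d_3)^2$, it remains to show
\[
R:=(8-2y)W^2-2gWd_1+(g+2)d_1^2+2(d_2-d_3)^2\ge0 .
\]
If $y=4$, then $d_1=0$ by \eqref{rs} and \eqref{dd}, and $R\ge0$. If $y<4$, then
$R\ge2(d_2-d_3)^2-\Gamma d_1^2$ with $\Gamma=g\big(\frac g{8-2y}-1\big)-2$. Since
$0<g\le9/y$ and $2y(4-y)<9$,
\begin{align*}
\Gamma\le\frac9y\Big(\frac9{2y(4-y)}-1\Big)-2
&=\frac{81(y-2)^2+(9-16y)y(4-y)}{8y^2(4-y)}\\
&\le\frac{81(y-2)^2}{8y^2(4-y)} .
\end{align*}
Now \eqref{dd} and \eqref{rs} give
\[
\Gamma d_1^2\le\frac{81(y-1)}{8y(9-y)}(d_2-d_3)^2\le\frac{243}{160}(d_2-d_3)^2 ,
\]
and so $R\ge0$.
\end{proof}

\subsection{The characterization of the cone by its slope}

\begin{proof}[Proof of Theorem \ref{pinch}]
Let $v$ have a local maximum at $p$, with $v(p)\le9$. By analyticity and Theorem
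\ref{main}, it suffices to show that the angles are constant near $p$. If $v(p)=8$,
then $v\equiv8$ near $p$, and all angles are $\pi/3$ there.

Let $v(p)>8$. Near $p$ the vector $\la$ stays away from the line $\R(1,1,1)$. The
relations \eqref{coass} allow the four triples $(h_{\al,\al i})_\al$ to be prescribed
arbitrarily, each with sum zero. Hence, at each point near $p$, we can change the
array $h_{\al,ij}$ by at most $C|\nabla\log v|$ so that Lemma \ref{alg} applies to it.
Since $B$ is locally bounded,
\[
\Delta\log v\ge-C|\nabla\log v|
\]
near $p$. By the strong maximum principle $v$ is constant there. So $I=0$, and Lemma
\ref{alg} gives $\si_{\al\al}=0$ in every adapted frame.

Let $\mathcal P$ and $\mathcal P_0$ be the orthogonal projections onto the normal space
and onto $\im\HH$. Both preserve each plane $\operatorname{span}\{e_\al,\nu_\al\}$ and
annihilate $e_4$. So for every $n\ge1$ the differential of
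$\operatorname{tr}(\mathcal P\mathcal P_0)^n=\sum\cos^{2n}\theta_\al$ is a linear
combination of the $\si_{\al\al}$. Hence the angles are constant near $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bern}]
Let $f_\infty$ be a blow-up or a blow-down of $f$. By Lemma \ref{gmt}, its graph over
$\R^4\setminus\{0\}$ is smooth, coassociative and of the second kind, with $v\le9$. By
homogeneity $v$ attains its maximum. So $f_\infty$ is linear or equals some $\eta_u$,
by Theorem \ref{pinch}. At a singular point it is not linear, and smooth convergence
then gives $\operatorname{ess\,sup}v=9$. This proves (i).

Let $D=\R^4$ and suppose that $f$ is not affine. Then some sequence
$f(R_n\,\cdot)/R_n$ with $R_n\to\infty$ converges to a map $\eta_u$, smoothly near
$S^3$. For a plane of the second kind $df$ has rank $3$. So the vector field dual to
$*(df^1\wedge df^2\wedge df^3)$ is nonzero at every regular point, and spans $\ker df$.
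The kernel of $d\eta_u$ at $x$ is spanned by $ux$. Therefore this vector field has
degree one on the sphere of radius $R_n$, for $n$ large. It follows that $f$ has a
singular point $x_0$.

By (i), the density of the graph at $(x_0,f(x_0))$ is that of the Lawson--Osserman
cone, which is also its density at infinity. By the monotonicity formula the graph is
a cone with vertex $(x_0,f(x_0))$. Hence $f(x)=\eta_u(x-x_0)+f(x_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} W. K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{Ba} J. L. M. Barbosa, \emph{An extrinsic rigidity theorem for minimal
immersions from $S^2$ into $S^n$}, J. Differential Geom. \textbf{14} (1979), 355--368.

\bibitem{D} B. Dimler, \emph{Partial regularity for Lipschitz solutions to the minimal
surface system}, arXiv:2306.12586.

\bibitem{DZ} Q. Ding and L. Zhang, \emph{Integrability of Lawson--Osserman cone and its
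applications}, arXiv:2605.24916.

\bibitem{FC} D. Fischer-Colbrie, \emph{Some rigidity theorems for minimal submanifolds
of the sphere}, Acta Math. \textbf{145} (1980), 29--46.

\bibitem{F} D. Fried, \emph{Closed similarity manifolds},
Comment. Math. Helv. \textbf{55} (1980), 576--582.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries},
Acta Math. \textbf{148} (1982), 47--157.

\bibitem{JXY} J. Jost, Y. L. Xin and L. Yang, \emph{Submanifolds with constant Jordan
angles}, arXiv:1502.02797.

\bibitem{JXY2} J. Jost, Y. L. Xin and L. Yang, \emph{A spherical Bernstein theorem for
minimal submanifolds of higher codimension}, Calc. Var. Partial Differential Equations
\textbf{57} (2018).

\bibitem{LO} H. B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and
irregularity of solutions to the minimal surface system},
Acta Math. \textbf{139} (1977), 1--17.

\bibitem{LT} C.-K. Lien and C.-J. Tsai, \emph{Bernstein theorems for calibrated
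submanifolds in $\R^7$ and $\R^8$}, arXiv:2503.16898.

\bibitem{L} J. D. Lotay, \emph{Stability of coassociative conical singularities},
Comm. Anal. Geom. \textbf{20} (2012), 803--867.

\bibitem{M} J. Moser, \emph{On Harnack's theorem for elliptic differential equations},
Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{W} M.-T. Wang, \emph{On graphic Bernstein type results in higher codimension},
Trans. Amer. Math. Soc. \textbf{355} (2003), 265--271.

\end{thebibliography}

\end{document}
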